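\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsfonts,cite,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic formulas for shifted stacks]{A short proof of the asymptotic formulas for shifted stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A16, 05A17, 11P82}
\keywords{unimodal sequences; shifted stacks; asymptotic formulas; Vitali's theorem}

\begin{abstract}
Bringmann and Mahlburg solved a problem of Temperley by finding asymptotic formulas for the number of shifted stacks, with and without summits. We give a short, self-contained proof of their theorem that uses no $q$-series transformation, no modular form, and no Tauberian theorem. The generating functions are approximated only on the real axis. Elsewhere an upper bound is enough, and Vitali's convergence theorem supplies the rest.
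\end{abstract}

\maketitle

\section{Introduction and statement of results}

A finite sequence of positive integers is {\it unimodal} if it first weakly increases and then weakly decreases, and its {\it size} is the sum of its parts. Many families of such sequences can be counted asymptotically because their generating functions are close relatives of modular forms. This paper concerns a family for which it turns out to be easier to leave modular forms aside.

A {\it shifted stack} is a unimodal sequence that begins with $1$ and never rises by more than $1$ in a single step. In a {\it shifted stack with summit}, one occurrence of the largest part is also marked. As in \cite{BM}, let $h(n)$ and $hs(n)$ count these two kinds of objects of size $n$. For instance, size $4$ allows the shifted stacks
\[
121;\ 112;\ 1111,
\]
and the last of these can be marked in four ways, so $h(4)=3$ and $hs(4)=6$.

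Write $(q)_m:=\prod_{j=1}^m(1-q^j)$ and
\[
w_m(q):=\frac{q^{\frac{m(m+1)}{2}}}{(q)_m^2}=\prod_{j=1}^m\frac{q^j}{(1-q^j)^2}.
\]
On each side of a summit $m$ lies a partition into parts at most $m$, and the one on the left must contain each of $1,\dots,m-1$. Unmarked stacks correspond to those in which the partition on the right has no part $m$. This gives the generating functions of Auluck \cite{Aul} and Andrews \cite{And},
\begin{align}
\label{E:H}
\mathscr{H}(q)&:=\sum_{n\ge0}h(n)q^n=1+\sum_{m\ge0}(1-q^m)\,w_m(q),\\
\label{E:Hs}
\mathscr{H}_s(q)&:=\sum_{n\ge0}hs(n)q^n=\sum_{m\ge0}w_m(q),
\end{align}
both of which converge for $|q|<1$ by the ratio test.

The problem of estimating $h(n)$ comes from Temperley's work on crystal surfaces \cite{Tem}. Auluck \cite{Aul} found upper and lower bounds for $\log h(n)$, and Wright \cite{Wri} showed that $\log h(n)\sim2\pi\sqrt{n/5}$. The problem was settled by Bringmann and Mahlburg in Theorem 1.1 of \cite{BM}, which is the result that we reprove. Let $\phi:=\frac{1+\sqrt5}{2}$.

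\begin{theorem}[Bringmann--Mahlburg]
\label{T:main}
As $n\to\infty$,
\[
h(n)\sim\frac{\phi^{-1}}{2\sqrt2\,5^{\frac34}\,n}\,e^{2\pi\sqrt{\frac n5}}
\qquad\text{and}\qquad
hs(n)\sim\phi\cdot h(n).
\]
\end{theorem}

The proof in \cite{BM} first writes each generating function as a constant term, by means of the $q$-binomial theorem and Jacobi's triple product. It then uses the modular inversions of the theta and eta functions, the expansion of the quantum dilogarithm, and a saddle point analysis to find the behavior as $q\to1^-$. The coefficients come from Ingham's Tauberian theorem \cite{Ing}. This last step needs more than is stated in the arXiv version of \cite{BM}. Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} later explained that real asymptotics and monotone coefficients do not suffice in general, and that Ingham's theorem also requires a bound in every complex sector at $q=1$.

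The other established approach to such series is Laplace's method, which expands the summands around the largest one; see McIntosh \cite{McI}, Zagier \cite{Zag}, and Garoufalidis and Zagier \cite{GZ}. To reach the coefficients, these expansions are usually carried out for complex $q$, with several ranges of the variables treated separately, as in \cite{BMRS,DKKY}.

Our proof works directly with the formula
\begin{equation}
\label{E:key}
\left|w_m\left(e^{-\eps-iy}\right)\right|
=\prod_{j=1}^m\frac{1}{4\sinh^2\left(\frac{j\eps}2\right)+4\sin^2\left(\frac{jy}2\right)}
\qquad(\eps>0,\ y\in\R),
\end{equation}
which holds because $|q|^{-j}|1-q^j|^2=2\cosh(j\eps)-2\cos(jy)$ for $q=e^{-\eps-iy}$. At $y=0$ it shows that all of the summands lie under a single Gaussian, so that Laplace's method becomes one application of dominated convergence. For $y\neq0$ it gives an upper bound on the whole circle $|q|=e^{-\eps}$. The constants in this bound are irrelevant, because the exact behavior near $y=0$ follows from the real asymptotics by Vitali's theorem. Thus no summand is ever expanded at a non-real point. Besides these two convergence theorems, the only results we quote are Stirling's formula, the trapezoidal rule, and $\sum_{r\ge1}r^{-2}=\frac{\pi^2}{6}$.

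\begin{remark*}
The ingredients are classical, and the contribution of this paper is the shorter route that they provide together. The real asymptotic formula for $\mathscr{H}_s$ was stated by Ramanujan in his last letter to Hardy (see \cite{Wat}). Parry \cite{Par} studied it by the constant term method, and recorded a suggestion of Rolen that Euler--Maclaurin summation might give an elementary proof. Recovering coefficients from a Gaussian limit on a circle goes back to Hayman \cite{Hay}, and we follow the viewpoint of B\'aez-Duarte \cite{BD}. The passage from real to imaginary arguments is the idea behind Curtiss' continuity theorem for moment generating functions \cite{Cur}. Bounds of the shape \eqref{E:hyp2} below are familiar for infinite products; see for example \cite{FM}.
\end{remark*}

In Section \ref{S:Vitali} we show how to obtain coefficient asymptotics from a real asymptotic formula and an upper bound. In Section \ref{S:shifted} we derive both from \eqref{E:key} and prove Theorem \ref{T:main}.

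\section{Vitali's theorem and coefficient asymptotics}
\label{S:Vitali}

This section contains the general statement that takes the place of Ingham's theorem. It rests on the following textbook result (Section 5.21 of \cite{Tit}).

\begin{theorem*}[Vitali]
If a uniformly bounded sequence of holomorphic functions on the disk $|s|<R$ converges at every point of $(-R,R)$, then it converges throughout the disk to a holomorphic function.
\end{theorem*}

\begin{proposition}
\label{P:coeff}
Suppose that $F(q)=\sum_{n\ge0}a(n)q^n$ converges for $|q|<1$ and that all $a(n)\ge0$. Suppose also that there are constants $\lambda,A,C,c>0$ and $\alpha\in\R$ such that
\begin{equation}
\label{E:hyp1}
F\left(e^{-\eps}\right)\sim\lambda\eps^\alpha e^{A/\eps}\qquad\text{as }\eps\to0^+,
\end{equation}
and, for all sufficiently small $\eps>0$ and all $y\in[-\pi,\pi]$,
\begin{equation}
\label{E:hyp2}
\left|F\left(e^{-\eps-iy}\right)\right|\le C\left(e^{-cy^2/\eps^3}+e^{-c/\eps}\right)F\left(e^{-\eps}\right).
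\end{equation}
Then, as $n\to\infty$,
\[
a(n)\sim\frac{\lambda}{2\sqrt\pi}\,\frac{A^{\frac\alpha2+\frac14}}{n^{\frac\alpha2+\frac34}}\,e^{2\sqrt{An}}.
\]
\end{proposition}

\begin{proof}
Set
\[
\eps:=\sqrt{\frac An},\qquad B(z):=e^{nz}F\left(e^{-z}\right),\qquad
\Phi_n(s):=\frac{B\left(\eps+s\eps^{3/2}\right)}{B(\eps)}.
\]
Fix $R>0$. For large $n$ the function $\Phi_n$ is holomorphic on $|s|<R$. By \eqref{E:hyp1} and $n=A/\eps^2$, we have uniformly for real $s\in[-R,R]$ that
\[
\Phi_n(s)\sim\exp\left(\frac{As}{\sqrt\eps}+\frac{A}{\eps(1+s\sqrt\eps)}-\frac A\eps\right)
=\exp\left(\frac{As^2}{1+s\sqrt\eps}\right)\longrightarrow e^{As^2}.
\]
Since the coefficients are nonnegative, $|\Phi_n(s)|\le\Phi_n(\re s)$, so for large $n$ the $\Phi_n$ are uniformly bounded on the disk. By Vitali's theorem and the identity theorem, they converge to $e^{As^2}$ there. As $R$ was arbitrary, $\Phi_n(i\theta)\to e^{-A\theta^2}$ for every $\theta\in\R$.

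Termwise integration and the substitution $y=\theta\eps^{3/2}$ give
\[
a(n)=\frac1{2\pi}\int_{-\pi}^{\pi}B(\eps+iy)\,dy
=\frac{\eps^{3/2}B(\eps)}{2\pi}\int_{|\theta|\le\pi\eps^{-3/2}}\Phi_n(i\theta)\,d\theta.
\]
In the last integral $1/\eps\ge|\theta/\pi|^{2/3}$, so \eqref{E:hyp2} bounds $|\Phi_n(i\theta)|$ by the fixed integrable function $C\big(e^{-c\theta^2}+e^{-c|\theta/\pi|^{2/3}}\big)$. By dominated convergence the integral tends to $\sqrt{\pi/A}$. Since $B(\eps)\sim\lambda\eps^\alpha e^{2\sqrt{An}}$, the claim follows.
\end{proof}

\section{Asymptotic analysis of the generating functions}
\label{S:shifted}

We now verify \eqref{E:hyp1} and \eqref{E:hyp2} for $\mathscr{H}$ and $\mathscr{H}_s$ together. Throughout, $\eps>0$ is small and $W_m:=w_m(e^{-\eps})$. By \eqref{E:key},
\begin{equation}
\label{E:W}
W_m=\exp\Bigg(-\sum_{j=1}^mf(j\eps)\Bigg),\qquad\text{where}\quad
f(x):=2\log\left(2\sinh\frac x2\right).
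\end{equation}
Put $\xi:=2\log\phi$. Then $2\sinh\frac\xi2=\phi-\phi^{-1}=1$ and $2\cosh\frac\xi2=\sqrt5$, so
\begin{equation}
\label{E:f}
f(\xi)=0,\qquad f'(\xi)=\sqrt5,\qquad f'(x)=\coth\frac x2>1\quad\text{for all }x>0.
\end{equation}
In particular, $W_m$ is largest at $m=M:=\lfloor\xi/\eps\rfloor$.

\subsection{Behavior on the real axis}

We first evaluate the largest summand, and then compare the others with it.

\begin{lemma}
\label{L:peak}
As $\eps\to0^+$, we have $W_M\sim\frac{\eps}{2\pi}e^{\frac{\pi^2}{5\eps}}$.
\end{lemma}

\begin{proof}
Write $f(x)=2\log x+g(x)$, where $g$ is smooth on $[0,\xi]$ and $g(0)=0$. With $X:=M\eps$, Stirling's formula and the trapezoidal rule give, respectively,
\begin{align*}
\sum_{j=1}^M2\log(j\eps)&=\frac1\eps\int_0^X2\log x\,dx+\log X+\log\frac{2\pi}\eps+O(\eps),\\
\sum_{j=1}^Mg(j\eps)&=\frac1\eps\int_0^Xg(x)\,dx+\frac{g(X)}2+O(\eps).
\end{align*}
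We add these, noting that $\log X+\frac12g(X)=\frac12f(X)$. The interval $[X,\xi]$ has length less than $\eps$, and $f=O(\eps)$ on it because $f(\xi)=0$. Hence
\[
-\log W_M=\frac1\eps\int_0^\xi f(x)\,dx+\log\frac{2\pi}\eps+O(\eps).
\]
Finally, we integrate $f(x)=x-2\sum_{r\ge1}e^{-rx}/r$ termwise. With $\Li_2(x):=\sum_{r\ge1}x^r/r^2$, this gives
\[
\int_0^\xi f(x)\,dx=2\log^2\phi+2\Li_2\left(\phi^{-2}\right)-\frac{\pi^2}3=-\frac{\pi^2}5,
\]
by Landen's classical value $\Li_2(\phi^{-2})+\log^2\phi=\frac{\pi^2}{15}$.
\end{proof}

\begin{remark*}
Landen's value (see Section I.1 of \cite{Zag}) is also used in \cite{BM}. For completeness, here is the usual proof. The function $L(x):=\Li_2(x)+\frac12\log x\log(1-x)$ satisfies
\[
L(x)+L(1-x)=\frac{\pi^2}6,\qquad L\left(x^2\right)+2L\left(\frac{x}{1+x}\right)=2L(x)
\]
on $(0,1)$, since in each identity the two sides have the same derivative and the same limit at $0$. At $x=\phi^{-1}$ we have $1-x=x^2=\frac x{1+x}$, and eliminating $L(x)$ gives $L(\phi^{-2})=\frac{\pi^2}{15}$, as required.
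\end{remark*}

\begin{lemma}
\label{L:shape}
For every integer $k\ge-M$,
\begin{equation}
\label{E:Gauss}
W_{M+k}\le W_M\,e^{-\frac\eps2|k|(|k|-1)}.
\end{equation}
Moreover, if $\eps\to0^+$ and $k\sqrt\eps\to v\in\R$, then $W_{M+k}/W_M\to e^{-\frac{\sqrt5}2v^2}$.
\end{lemma}

\begin{proof}
By \eqref{E:W} and \eqref{E:f},
\[
\log\frac{W_M}{W_{M+k}}=\sum_j|f(j\eps)|,
\]
where $M<j\le M+k$ if $k\ge0$, and $M+k<j\le M$ if $k<0$. Among these $|k|$ points $j\eps$, the $r$-th closest to $\xi$ is at distance between $(r-1)\eps$ and $r\eps$ from it. Thus
\[
\frac\eps2|k|(|k|-1)\le\sum_j|j\eps-\xi|\le\frac\eps2|k|(|k|+1).
\]
The mean value theorem and \eqref{E:f} give $|f(j\eps)|\ge|j\eps-\xi|$, which proves \eqref{E:Gauss}. If $k\sqrt\eps\to v$, then both bounds in the last display tend to $v^2/2$. Also $|j\eps-\xi|\le|k|\eps\to0$, so $|f(j\eps)|=(\sqrt5+o(1))|j\eps-\xi|$ uniformly in $j$. This proves the second claim.
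\end{proof}

\begin{proposition}
\label{P:real}
As $\eps\to0^+$,
\[
\mathscr{H}_s\left(e^{-\eps}\right)\sim\frac{\eps^{\frac12}}{\sqrt{2\pi}\,5^{\frac14}}\,e^{\frac{\pi^2}{5\eps}}
\qquad\text{and}\qquad
\mathscr{H}\left(e^{-\eps}\right)\sim\phi^{-1}\mathscr{H}_s\left(e^{-\eps}\right).
\]
\end{proposition}

\begin{proof}
Set $W_m:=0$ for $m<0$, and $m(v):=M+\lfloor v/\sqrt\eps\rfloor$. For $\eps\le1$, inequality \eqref{E:Gauss} shows that $W_{m(v)}/W_M$ is at most $1$ everywhere, and at most $e^{-(|v|-2)^2/2}$ when $|v|\ge2$. Lemma \ref{L:shape} and dominated convergence therefore give
\[
\frac{\sqrt\eps}{W_M}\,\mathscr{H}_s\left(e^{-\eps}\right)=\int_\R\frac{W_{m(v)}}{W_M}\,dv
\longrightarrow\int_\R e^{-\frac{\sqrt5}2v^2}\,dv=\frac{\sqrt{2\pi}}{5^{\frac14}}.
\]
The first formula now follows from Lemma \ref{L:peak}. For $\mathscr{H}(e^{-\eps})-1$, the integrand acquires the factor $1-e^{-m(v)\eps}$ by \eqref{E:H}. This factor lies in $[0,1]$ when $m(v)\ge0$, and for each $v$ it tends to $1-e^{-\xi}=\phi^{-1}$. The second formula follows.
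\end{proof}

\subsection{An upper bound on the circle}

Away from the real axis we simply take absolute values term by term.

\begin{proposition}
\label{P:bound}
There is a constant $c>0$ such that, for all sufficiently small $\eps>0$ and all $y\in[-\pi,\pi]$,
\[
\sum_{m\ge0}\left|w_m\left(e^{-\eps-iy}\right)\right|
\le2\left(e^{-cy^2/\eps^3}+e^{-c/\eps}\right)\mathscr{H}_s\left(e^{-\eps}\right).
\]
\end{proposition}

\begin{proof}
Let $N:=\lfloor M/2\rfloor$ and $S:=\sum_{j=1}^N\sin^2\frac{jy}2$. Every factor in \eqref{E:key} is at most its value at $y=0$, and $4\sinh^2\frac{j\eps}2\le1$ for $j\le N$. Since $1+4t\ge e^t$ on $[0,1]$, it follows that for $m\ge N$,
\[
\left|w_m\left(e^{-\eps-iy}\right)\right|\le W_m\prod_{j=1}^N\frac1{1+4\sin^2\frac{jy}2}\le W_m\,e^{-S}.
\]
For $m<N$ we have $M-m\ge N+1$, so \eqref{E:Gauss} gives $|w_m(e^{-\eps-iy})|\le W_m\le W_Me^{-\eps N^2/2}$. Summing over $m$,
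\begin{equation}
\label{E:sum}
\sum_{m\ge0}\left|w_m\left(e^{-\eps-iy}\right)\right|\le\left(e^{-S}+Ne^{-\eps N^2/2}\right)\mathscr{H}_s\left(e^{-\eps}\right).
\end{equation}

To bound $S$ we use $|\sin\frac t2|\ge\frac{|t|}\pi$ for $|t|\le\pi$. If $|y|\le\frac\pi N$, then
\[
S\ge\sum_{j=1}^N\frac{j^2y^2}{\pi^2}\ge\frac{N^3y^2}{3\pi^2}.
\]
If $\frac\pi N\le|y|\le\pi$, then
\[
S=\frac{2N+1}4-\frac{\sin\left(\left(N+\frac12\right)y\right)}{4\sin\frac y2}
\ge\frac{2N+1}4-\frac\pi{4|y|}\ge\frac N4.
\]
Since $N\sim\frac\xi{2\eps}$, inserting these bounds into \eqref{E:sum} proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Both $\mathscr{H}_s$ and $\mathscr{H}$ have nonnegative coefficients. By Proposition \ref{P:real} they satisfy \eqref{E:hyp1} with $A=\frac{\pi^2}5$, $\alpha=\frac12$, and, respectively,
\[
\lambda=\frac{1}{\sqrt{2\pi}\,5^{\frac14}}\qquad\text{and}\qquad\lambda=\frac{\phi^{-1}}{\sqrt{2\pi}\,5^{\frac14}}.
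\]
By \eqref{E:H} and \eqref{E:Hs}, both are at most $2\sum_{m\ge0}|w_m(q)|$ in absolute value. Furthermore, $\mathscr{H}_s(e^{-\eps})\le2\mathscr{H}(e^{-\eps})$ for small $\eps$, since $\phi<2$. Proposition \ref{P:bound} thus shows that both satisfy \eqref{E:hyp2} with $C=8$. By Proposition \ref{P:coeff}, their $n$-th coefficients are asymptotic to
\[
\frac{\lambda}{2\sqrt\pi}\cdot\frac{\pi}{\sqrt5\,n}\,e^{2\pi\sqrt{\frac n5}}.
\]
Substituting the two values of $\lambda$ gives
\[
hs(n)\sim\frac{1}{2\sqrt2\,5^{\frac34}\,n}\,e^{2\pi\sqrt{\frac n5}}
\qquad\text{and}\qquad
h(n)\sim\frac{\phi^{-1}}{2\sqrt2\,5^{\frac34}\,n}\,e^{2\pi\sqrt{\frac n5}},
\]
which is Theorem \ref{T:main}. \qed

\end{document}
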